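\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\para#1{\vskip .4\baselineskip\noindent{\bf #1}}
\def\qed{\hfill$\Box$\medskip}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Optimal Rates in Laws of Large Numbers for Mean-Field Systems with Markovian Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
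We consider $N$ diffusions that interact through their empirical measure and share a switching process. Nguyen, Yin, and Hoang proved that the empirical measure converges to a conditional McKean--Vlasov law, also when the switching has a fast component of time scale $\ep$, and they left the rate open. We determine the rate in both parameters. In the bounded Lipschitz metric, the error at each time is of order $r_N+\sqrt\ep$, where $r_N$ is the sampling rate of independent points in $\RR^d$. The error uniformly in time is of order $r_N+\sqrt{\ep\log\log(1/\ep)}$. Both orders are optimal. The coefficients are only Lipschitz continuous, and the diffusion matrix may be degenerate and may depend on the fast component. In this generality the particle paths do not converge strongly and the backward equation need not have smooth solutions. The proof instead studies the law of an Euler scheme as a function of the variances of its Gaussian inputs.

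\medskip
\noindent{\bf Key Words.} Mean-field model, Markovian switching, law of large numbers, two-time scale, rate of convergence.

\medskip
\noindent{\bf Mathematics Subject Classification.} 60K35, 60J27, 60J60, 60H10, 34C29.

\medskip
\noindent{\bf Running title.} Optimal Rates for Mean-Field Systems with Switching
\end{abstract}

\section{Introduction}

This paper is about the accuracy of two approximations for large stochastic systems in a random environment. The first replaces many weakly interacting particles by a McKean--Vlasov equation; see \cite{McKean,Oel,Szn}. The second replaces a rapidly switching environment by its average; see \cite{YinZhang}. Both are used to reduce the size of a model, and one needs to know how much is lost.

Nguyen, Yin, and Hoang \cite{NYH} justified the two approximations together. When all particles are modulated by the same Markov chain, their Theorem~2.1 identifies the limit of the empirical measure as the law of a McKean--Vlasov diffusion conditioned on the chain. Their Theorem~5.1 treats a chain with generator $\tilde Q/\ep+\hat Q$, as $N\to\infty$ and $\ep\to0$. Both theorems assert weak convergence, and the rate of convergence is posed there as a problem.

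Several later works bear on this problem. Shao and Wei \cite{SW} extended the limit theorem to state-dependent switching. Shao, Tian, and Wang \cite{STW} allowed jumps and coefficients that are Lipschitz in the quadratic Wasserstein distance, and obtained a rate in $N$. They also proved an averaging principle, without a rate, for diffusion coefficients that do not depend on the fast chain. Rates of averaging are known for related models: see Sun and Xie \cite{SX} for switching diffusions with regular coefficients, and R\"ockner, Sun, and Xie \cite{RSX1} for strong convergence of slow-fast McKean--Vlasov equations. When the diffusion coefficient depends on the fast variable, weak rates were obtained in \cite{RSX2} for nondegenerate equations with H\"older coefficients, and by Bezemek and Spiliopoulos \cite{BS} for smooth, uniformly elliptic McKean--Vlasov equations. These weak rates concern the unconditional law. The empirical measure of particles in a common environment follows the \emph{conditional} law, whose fluctuations such estimates do not see. We know of no earlier rate for the two-time-scale theorem of \cite{NYH}.

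We obtain the optimal rates under the hypotheses of \cite{NYH}, and we remove the assumption there that the averaged diffusion matrix has a Lipschitz square root. The estimate in $N$ uses familiar tools: the coupling of \cite{Szn}, and bounds for empirical measures in the spirit of \cite{FG,BL}. The main contribution is the estimate in $\ep$.

Here is the difficulty. The time spent by the fast chain in a state deviates from its mean by about $\sqrt\ep$. If the diffusion coefficient depends on the state, then coupling by a time change displaces a particle by about $\ep^{1/4}$. To do better, one would normally expand the backward equation. That requires derivatives which are not available for degenerate Lipschitz coefficients. Moreover, the test function that realizes the distance depends on the path of the chain.

We cut the path of the chain into independent cycles. The conditional law is then close to the law $F(V)$ of an Euler scheme whose Gaussian inputs have independent random variances $V$. We prove two estimates on the derivatives of $F$, using only one derivative of the coefficients and of the test function. The first controls the fluctuations of $F(V)$. It is combined with a version of the interpolation argument of Maurey and Pisier \cite{Pisier}. The second controls the mean of $F(V)$. It conditions on sums over dyadic blocks, a device familiar from strong approximation \cite{KMT}.

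Section~\ref{sec:for} formulates the problem and states the results. Section~\ref{sec:pre} contains preliminaries, including the two derivative estimates. Section~\ref{sec:lln} gives the rate in $N$. Section~\ref{sec:two} treats two-time-scale switching and proves optimality. The derivative estimates are proved in the Appendix.

\section{Formulation}\label{sec:for}

Let $\al(\cdot)$ be a c\`adl\`ag process with values in $\bS=\{1,\dots,m_0\}$. Consider
\begin{equation}\label{system}
dx_i(t)=b\big(x_i(t),\mu_N(t),\al(t_-)\big)dt+\sigma\big(x_i(t),\mu_N(t),\al(t_-)\big)dw_i(t),\qquad
\mu_N(t)=\frac1N\sum_{j=1}^N\delta_{x_j(t)},
\end{equation}
for $1\le i\le N$ and $0\le t\le T$, where $N\ge2$. The $d$-dimensional Brownian motions $w_1,\dots,w_N$, the process $\al$, and the vector $(x_i(0))_{i\le N}$ are independent. The initial positions may depend on one another.

\para{Notation.} $\mathscr M_1$ is the set of probability measures on $\RR^d$, and $\langle\mu,f\rangle=\int f\,d\mu$. For a signed measure $\eta$ of total mass zero, put
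$$
\|\eta\|_{BL}=\sup\{\langle\eta,f\rangle:\ |f|\le1,\ \mathrm{Lip}(f)\le1\},\qquad
\|\eta\|_*=\sup\{\langle\eta,f\rangle:\ \mathrm{Lip}(f)\le1\}.
$$
The $L^q$ norm of a random variable is $\|\cdot\|_q$, and a prime on a matrix or a gradient denotes the transpose.

\para{Assumption A.}
\begin{itemize}
\item[(A1)] For each $j\in\bS$, the maps $b(\cdot,\cdot,j):\RR^d\times\mathscr M_1\to\RR^d$ and $\sigma(\cdot,\cdot,j):\RR^d\times\mathscr M_1\to\RR^{d\times d}$ are Lipschitz for the metric $|x-y|+\|\mu-\eta\|_{BL}$.
\item[(A2)] $\sigma$ is bounded.
\end{itemize}
Since $\|\mu-\eta\|_{BL}\le2$, (A1) implies $|b(x,\mu,j)|\le C(1+|x|)$. Thus this is Assumption A of \cite{NYH}.

Fix $\mu_0\in\mathscr M_1$. For a c\`adl\`ag path $\varsigma$ in $\bS$, let $\mu_\varsigma(t)=\law(y(t))$, where $y$ is the unique solution of
\begin{equation}\label{MV}
dy(t)=b\big(y(t),\law(y(t)),\varsigma(t_-)\big)dt+\sigma\big(y(t),\law(y(t)),\varsigma(t_-)\big)d\tilde w(t),\qquad \law(y(0))=\mu_0 .
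\end{equation}
The random measure $\mu_\al(t)$ is the conditional law, given the history of $\al$, that appears as the limit in \cite{NYH}.

In the two-time-scale model, $\al=\al^\ep$ is a Markov chain with generator $\tilde Q/\ep+\hat Q$, $0<\ep\le1$, and with an initial law independent of $\ep$. We then write $\mu^\ep_N$ for $\mu_N$. Both $\tilde Q$ and $\hat Q$ are generators, and $\tilde Q$ is block diagonal with irreducible blocks on the classes $\bS_1,\dots,\bS_{l_0}$. Let $(\nu_j)_{j\in\bS_i}$ be the stationary law of the $i$th block, and let $\bar\al^\ep(t)$ be the index of the class containing $\al^\ep(t)$. Define
$$
\bar q_{ik}=\sum_{j\in\bS_i}\sum_{j'\in\bS_k}\nu_j\hat q_{jj'},\qquad
\bar b(\cdot,\cdot,i)=\sum_{j\in\bS_i}\nu_jb(\cdot,\cdot,j),\qquad
\bar\sigma(\cdot,\cdot,i)=\big(\sqrt{\nu_j}\,1_{\bS_i}(j)\,\sigma(\cdot,\cdot,j)\big)_{j\in\bS}.
$$
The $d\times dm_0$ matrix $\bar\sigma$ is bounded and Lipschitz, and $\bar\sigma\bar\sigma'=\sum_{j\in\bS_i}\nu_j\sigma\sigma'(\cdot,\cdot,j)$. For a path $\bar\varsigma$ of classes, define $\bar\mu_{\bar\varsigma}$ by \eqref{MV} with coefficients $\bar b,\bar\sigma$. This flow depends on $\bar\sigma$ only through $\bar\sigma\bar\sigma'$, so it is the averaged flow of \cite{NYH}. Finally, put
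$$
\Delta_N=\EE\|\mu_N(0)-\mu_0\|_{BL},\qquad
\lambda_\ep=\log\log(\ee^\ee/\ep),\qquad
r_N=\begin{cases}N^{-1/2},&d=1,\\ (N^{-1}\log N)^{1/2},&d=2,\\ N^{-1/d},&d\ge3.\end{cases}
$$

\begin{thm}\label{main}
Assume {\rm(A1)} and {\rm(A2)}. Suppose that $\mu_0$ has a finite second moment, and a finite moment of some order larger than $2$ if $d=2$.
\begin{itemize}
\item[{\rm(i)}] There is a constant $C$, independent of $N$ and of the law of $\al$, such that
\begin{equation}\label{main1}
\EE\sup_{t\le T}\|\mu_N(t)-\mu_\al(t)\|_{BL}\le C(\Delta_N+r_N).
\end{equation}
\item[{\rm(ii)}] In the two-time-scale model, one can construct on an extension of the probability space a Markov chain $\bar\al$ with generator $\bar Q=(\bar q_{ik})$ such that $\PP(\bar\al\equiv\bar\al^\ep\text{ on }[0,T])\ge1-C\ep$ and
\begin{align}
\sup_{t\le T}\EE\|\mu^\ep_N(t)-\bar\mu_{\bar\al}(t)\|_{BL}&\le C\big(\Delta_N+r_N+\sqrt\ep\big),\label{main2}\\
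\EE\sup_{t\le T}\|\mu^\ep_N(t)-\bar\mu_{\bar\al}(t)\|_{BL}&\le C\big(\Delta_N+r_N+\sqrt{\ep\lambda_\ep}\big).\label{main3}
\end{align}
Here $C$ is independent of $N$ and $\ep$.
\end{itemize}
If $d=2$ and $\mu_0$ has only a second moment, the same holds with $N^{-1/2}\log N$ in place of $r_N$.
\end{thm}

\begin{thm}\label{sharp}
For each $d$ there is a two-state model satisfying Assumption A, with $\mu_0=\delta_0$ and $\Delta_N=0$, in which the reverse inequalities in \eqref{main1}--\eqref{main3} hold with some constant $c>0$, for all $N\ge2$ and all small $\ep$.
\end{thm}

\begin{rem}{\rm
The hypotheses on the initial data in \cite{NYH} imply that $\mu_0$ has a second moment and that $\Delta_N\to0$. Hence Theorem~\ref{main} contains Theorems 2.1 and 5.1 of that paper. For independent initial positions with law $\mu_0$, Lemma~\ref{empirical} gives $\Delta_N\le Cr_N$.}
\end{rem}

\section{Preliminaries}\label{sec:pre}

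Constants $c$ and $C$ may change from line to line. They never depend on $N$, $\ep$, or the switching path, and they depend on the initial law only through the assumed moment bound.

\subsection{Stability of the Limit Equations}

Given a path $\varsigma$ and a measurable $\mathscr M_1$-valued function $m$, let $\Phi^m_t\eta$ be the law at time $t$ of the solution of
\begin{equation}\label{linear}
dy(t)=b\big(y(t),m(t),\varsigma(t_-)\big)dt+\sigma\big(y(t),m(t),\varsigma(t_-)\big)d\tilde w(t),\qquad\law(y(0))=\eta .
\end{equation}
Thus $\mu_\varsigma(t)=\Phi_t^{\mu_\varsigma}\mu_0$. We use the following standard facts on bounded time intervals. Two solutions of \eqref{linear} with the same noise, started at $x$ and $\tilde x$, satisfy $\EE\sup_t|y-\tilde y|\le C|x-\tilde x|$. Moments of order at least $2$ propagate. If $\eta$ has a second moment, then $\EE|y(t)-y(s)|^2\le C|t-s|$ and $\EE\|y\|^2_{C^{1/3}}\le C$. The same facts hold for the averaged coefficients.

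\begin{lem}\label{stability}
{\rm(i)} We have
$$
\|\Phi^m_t\eta-\Phi^{\tilde m}_t\tilde\eta\|_{BL}^2\le C\|\eta-\tilde\eta\|_{BL}^2+C\int_0^t\|m(s)-\tilde m(s)\|_{BL}^2ds .
$$
In particular, $\mu_\varsigma(t)$ is a Lipschitz function of $\mu_0$ for $\|\cdot\|_{BL}$.

{\rm(ii)} Let $\bar\mu$ be the averaged flow for a constant class. On bounded time intervals,
$$
\|\bar\mu(t)-\bar\mu(s)\|_{BL}\le C(t-s)/\sqrt t,\qquad 0\le s<t .
$$
\end{lem}

\para{Proof.} The transition operators of \eqref{linear} increase the bounded Lipschitz norm of a function by at most a constant factor. This accounts for the change of initial law. For the change of $m$, use the same noise and Gronwall's inequality. The last assertion of (i) follows by another application of Gronwall's inequality.

For (ii), put $\vartheta=s/t$. By Brownian scaling, $u\mapsto\bar\mu(\vartheta u)$ is the McKean--Vlasov flow with coefficients $\vartheta\bar b$ and $\sqrt\vartheta\bar\sigma$. Drive this equation and the original one by the same noise and initial value. The mean square distance $\phi(u)$ of the solutions satisfies $\phi(u)\le C\int_0^u\phi+C(1-\vartheta)^2u$. Hence $\phi(t)\le C(1-\vartheta)^2t$.\qed

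\subsection{Some Inequalities}

For $1<r\le2$, a random vector $\xi\in L^r$, and a $\sigma$-field $\mathcal G$,
\begin{equation}\label{RX}
\|\xi\|_r^2\ge\|\EE(\xi|\mathcal G)\|_r^2+(r-1)\|\xi-\EE(\xi|\mathcal G)\|_r^2 .
\end{equation}
The scalar case is Theorem 1 of Ricard and Xu \cite{RX}. The vector case follows by taking the inner product with an independent standard Gaussian vector.

For a standard Gaussian vector $G$ of any dimension, a $C^1$ function $H$, and $1\le q<\infty$, the Poincar\'e inequality \cite{Pisier} states that
\begin{equation}\label{Poin}
\|H(G)-\EE H(G)\|_q\le C_q\|\nabla H(G)\|_q .
\end{equation}

Throughout, $\zeta_1,\zeta_2,\dots$ are independent symmetric signs, independent of all other variables, and $\EE_\zeta$ denotes expectation over them alone. For vectors $a_k$ in a normed space, the Kahane--Khintchine inequality \cite[Chapter 4]{LT} states that
\begin{equation}\label{KK}
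\Big(\EE_\zeta\Big\|\sum_k\zeta_ka_k\Big\|^q\Big)^{1/q}\le C\sqrt q\ \EE_\zeta\Big\|\sum_k\zeta_ka_k\Big\|,\qquad q\ge2 .
\end{equation}

Finally, suppose that $\|\xi_a\|_q\le\sqrt q$ for all $q\ge2$ and $a=0,1,2,\dots$. Then $\PP(|\xi_a|>x)\le C\ee^{-cx^2}$, and a union bound gives, for every real $a_0$,
\begin{equation}\label{union}
\Big\|\sup_a|\xi_a|\big/\sqrt{\log(\ee+|a-a_0|)}\Big\|_4\le C .
\end{equation}

\subsection{An Euler Scheme with Prescribed Variances}\label{sec:euler}

Let $n\ep\le T+1$. For $1\le k\le n$ and $1\le j\le D$, let $\beta_k,\sigma_{k,j}:\RR^d\to\RR^d$ be $L$-Lipschitz functions with
\begin{equation}\label{S}
|\beta_k(0)|\le L,\qquad|\sigma_{k,j}|\le L,\qquad|\sigma_{k,j}-\sigma_{l,j}|\le L\sqrt{|k-l|\ep}.
\end{equation}
Given $V=(V_1,\dots,V_n)$ with $V_k\in[\ep,\infty)^D$, let $z_{k,j}$ be independent centered Gaussian variables with variances $V_{k,j}$. Let $X_0$ have law $\mu_0$ and be independent of them, and put
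\begin{equation}\label{scheme}
X_k=X_{k-1}+\ep\beta_k(X_{k-1})+\sum_{j=1}^D\sigma_{k,j}(X_{k-1})z_{k,j},\qquad F_k(V)=\law(X_k).
\end{equation}
The law $F_k(V)$ is smooth in $V$, because the Gaussian densities are. Its gradient with respect to $V_l$, denoted by $\nabla_lF_k(V)$, is a vector of signed measures of mass zero.

We call numbers $\kappa_k\ge\max_jV_{k,j}/\ep$ \emph{weights} for $V$, and we put
$$
p=2D+16,\qquad\Lambda=\exp\Big(\ep\sum_{k\le n}\kappa_k\Big)+\max_{k\le n}\frac1k\sum_{l\le k}\kappa_l^p .
$$
The notation $A\lesssim B$ means $A\le C\Lambda^CB$, with $C$ independent of $n$, $\ep$, $V$, and the weights. The transition kernel $P_{l,k}$ of the scheme from step $l$ to step $k$ satisfies
\begin{equation}\label{propagate}
\|\eta P_{l,k}\|_*\lesssim\|\eta\|_* .
\end{equation}
Indeed, each step multiplies the mean square distance between two solutions with the same inputs by at most $\exp(C\ep\kappa_k)$.

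In the next two propositions, $\theta_l\in\RR^D$ are arbitrary vectors with $\max_j|\theta_{l,j}|\le\ep\kappa_l$.

\begin{prop}\label{first}
For $k\le n$ and $A\subset\{1,\dots,k\}$,
$$
\EE_\zeta\Big\|\sum_{l\in A}\zeta_l\,\theta_l\cdot\nabla_lF_k(V)\Big\|_*\lesssim\sqrt\ep\,\big(|A|/k\big)^{1/12}.
$$
\end{prop}

\begin{prop}\label{second}
Let $V^{[l]}$ be obtained from $V$ by replacing $V_l$ with $\ep\one=(\ep,\dots,\ep)$. For $k\le n$,
$$
\Big\|\sum_{l\le k}\theta_l\cdot\big(\nabla_lF_k(V)-\nabla_lF_k(V^{[l]})\big)\Big\|_*\lesssim\sqrt\ep .
$$
\end{prop}

The proofs are in the Appendix. The idea of the first is to split the derivative in a variance into two parts. One acts as a small drift, the It\^o--Stratonovich correction, and can be estimated for all test functions at once. The other is small on rapidly oscillating test functions, so its contributions from different spatial scales can be added. For the second, we show that a block of inputs affects the law mainly through its sum.

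\section{Rate of Convergence for Mean-Field Models with Switching}\label{sec:lln}

We first bound the sampling error uniformly in time. The smoothing argument at a fixed time is close to that of \cite{BL}.

\begin{lem}\label{empirical}
Let $\xi_1,\dots,\xi_N$ be independent copies of a process $\xi$ with $\EE\|\xi\|_{C^{1/3}}^2\le C$. If $d=2$, assume also that $\xi(t)$ has a bounded moment of some order larger than $2$. Put $\eta_t=N^{-1}\sum_i\delta_{\xi_i(t)}-\law(\xi(t))$. Then $\EE\sup_{t\le T}\|\eta_t\|_{BL}\le Cr_N$. Without the extra moment in dimension $2$, the bound is $CN^{-1/2}\log N$.
\end{lem}

\para{Proof.} Let $d\ge2$ and fix $t$. Take a partition of unity $(\varphi_z)_{z\in\mathbb Z^d}$ made of translates of a smooth function with compact support. Let $B_z$ be the unit neighborhood of the support of $\varphi_z$, and $m_z=\PP(\xi(t)\in B_z)$. Let $\chi_\delta$ be a standard mollifier of radius $\delta\le1$. If $|f|\le1$ and $\mathrm{Lip}(f)\le1$, then $f\varphi_z$ has bounded Lipschitz and $H^1$ norms. Therefore
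$$
|\langle\eta_t,f\varphi_z\rangle|\le C\delta|\eta_t|(B_z)+C\|\chi_\delta*(1_{B_z}\eta_t)\|_{H^{-1}} .
$$
By independence, the right side has mean at most $C\delta m_z+C(m_z/N)^{1/2}\|\chi_\delta\|_{H^{-1}}$. Here $\|\chi_\delta\|^2_{H^{-1}}$ is at most $C\log(\ee/\delta)$ if $d=2$, and at most $C\delta^{2-d}$ if $d\ge3$. The trivial bound $Cm_z$ is also available.

If $d\ge3$, take $\delta=(Nm_z)^{-1/d}$ when $Nm_z\ge1$, and use the trivial bound otherwise. This gives $Cm_z^{1-1/d}r_N$. If $d=2$, take $\delta=N^{-1/2}$, which gives $Cm_z^{1/2}r_N$. By H\"older's inequality and the moment assumption, the sum over $z$ is at most $Cr_N$ in both cases. If $d=2$ and only a second moment is assumed, use $\sum_{|z|\le N}m_z^{1/2}\le C\sqrt{\log N}$ and $\sum_{|z|>N}m_z\le CN^{-2}$.

Changing one path changes $\|\eta_t\|_{BL}$ by at most $2/N$. By the bounded differences inequality, taking the maximum over a grid of mesh $TN^{-3}$ adds at most $C(N^{-1}\log N)^{1/2}\le Cr_N$ to the mean. The oscillation between grid points adds at most $C/N$.

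Now let $d=1$ and $g(x)=(1+x^2)^{1/3}$. For $f$ as above, $\|f/g\|_{H^1}\le C$, so $\|\eta_t\|_{BL}\le C\|g\eta_t\|_{H^{-1}}$. The map $\Psi(x)=g(x)\delta_x$ satisfies
$$
\|\Psi(x)-\Psi(y)\|_{H^{-1}}\le C(1+|x|+|y|)^{2/3}|x-y|^{1/3}.
$$
Hence $\Psi(\xi_i(\cdot))$ has $C^{1/9}$ norm $A_i\le C(1+\|\xi_i\|_{C^{1/3}})$. Given the paths, orthogonality, \eqref{KK}, and Kolmogorov's continuity criterion give
$$
\EE_\zeta\sup_t\Big\|\sum_i\zeta_i\Psi(\xi_i(t))\Big\|_{H^{-1}}\le C\Big(\sum_iA_i^2\Big)^{1/2}.
$$
Symmetrization completes the proof.\qed

\para{Proof of Theorem \ref{main}(i).} Condition on $\al=\varsigma$. Let $\xi_1^0,\dots,\xi_N^0$ be a new independent sample from $\mu_0$. By Kantorovich duality for the metric $|x-y|\wedge2$, there is a permutation $\pi$, depending only on this sample and the initial positions, such that
$$
\frac1N\sum_i|x_i(0)-\xi^0_{\pi(i)}|\wedge2=\Big\|\mu_N(0)-\frac1N\sum_i\delta_{\xi_i^0}\Big\|_{BL}.
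$$
The mean of this quantity is at most $\Delta_N+Cr_N$. Let $\tilde x_i$ and $\xi_{\pi(i)}$ solve \eqref{linear} with $m=\mu_\varsigma$ and noise $w_i$, starting from $x_i(0)$ and $\xi^0_{\pi(i)}$, respectively. The processes $\xi_1,\dots,\xi_N$ are independent copies of the solution of \eqref{MV}. Let $\tilde\mu_N$ be the empirical measure of the $\tilde x_i$. Lipschitz dependence on the initial point and Lemma~\ref{empirical} give
\begin{equation}\label{tildeN}
\EE\sup_{t\le T}\|\tilde\mu_N(t)-\mu_\varsigma(t)\|_{BL}\le C(\Delta_N+r_N).
\end{equation}

Put $a_i=|x_i-\tilde x_i|+\|\mu_N-\mu_\varsigma\|_{BL}$ and $\phi(t)=N^{-1}\sum_i\EE\sup_{s\le t}|x_i-\tilde x_i|$. The function $\phi$ is finite by Assumption A. The Burkholder--Davis--Gundy and Young inequalities yield
$$
\EE\sup_{s\le t}|x_i-\tilde x_i|\le C\,\EE\Big(\int_0^ta_i^2ds\Big)^{1/2}\le\frac14\EE\sup_{s\le t}a_i+C\int_0^t\EE a_i\,ds .
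$$
By \eqref{tildeN}, $N^{-1}\sum_i\EE\sup_{s\le t}a_i\le2\phi(t)+C(\Delta_N+r_N)$. Gronwall's inequality gives $\phi(T)\le C(\Delta_N+r_N)$. Together with \eqref{tildeN}, this proves \eqref{main1}.\qed

\section{Mean-Field Models with Two-Time-Scale Switching}\label{sec:two}

The bounded Lipschitz distance is at most $2$, so we may assume throughout that $\ep$ is small.

\subsection{The Scheme with Random Variances}

We keep the setting of Section~\ref{sec:euler}. Suppose that the weights $\kappa_k$ are independent and identically distributed, with $\EE\,\ee^{c\kappa_1}\le C$. Then, for each fixed $q>1$ and all small $\ep$,
\begin{equation}\label{Lambda}
\EE\Lambda^q\le C_q .
\end{equation}
For the first term of $\Lambda$, use $\EE\,\ee^{q\ep\kappa_1}\le(\EE\,\ee^{c\kappa_1})^{q\ep/c}$. For the second, use Doob's inequality for the reverse martingale of averages.

\begin{lem}\label{bias}
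Let $V_1,\dots,V_n$ be independent random vectors in $[\ep,\infty)^D$. Let $\kappa_k$ be weights for both $V$ and $\EE V$, possibly random, with $\EE\Lambda^C<\infty$. Then
$$
\max_{k\le n}\|\EE F_k(V)-F_k(\EE V)\|_*\le C\sqrt\ep\ \EE\Lambda^C .
$$
\end{lem}

\para{Proof.} Put $\theta_l=V_l-\EE V_l$ and $V^s=\EE V+s\theta$. The vector $\theta_l$ is centered and independent of $(V^s)^{[l]}$. Hence
$$
\EE F_k(V)-F_k(\EE V)=\int_0^1\EE\sum_{l\le k}\theta_l\cdot\Big(\nabla_lF_k(V^s)-\nabla_lF_k\big((V^s)^{[l]}\big)\Big)ds .
$$
Apply Proposition~\ref{second} inside the expectation.\qed

\begin{prop}\label{discrete}
Let $v_1,\dots,v_n$ be independent and identically distributed in $[\ep,\infty)^D$, with mean $\bar v$ and $\EE\exp(c|v_1|/\ep)\le C$. Put
$$
G_k=\|F_k(v)-F_k(\bar v,\dots,\bar v)\|_*+\frac1{\sqrt{k\ep}}\Big|\sum_{l\le k}(v_l-\bar v)\Big|,\qquad
\rho(k)=\sqrt{\log\big(\ee+|\log(k/k_0)|\big)}.
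$$
Then $\|\max_{k\le n}G_k/\rho(k)\|_4\le C\sqrt\ep$, uniformly in $k_0\ge1$.
\end{prop}

\para{Proof.} Let $\tilde v$ be an independent copy of $v$. We use the weights $\kappa_k=4(|v_k|+|\tilde v_k|+|\bar v|)/\ep$, which satisfy \eqref{Lambda}. For a random sequence $\eta=(\eta_k)$ of signed measures, write
$$
\mathcal N(\eta)=\Big\|\max_{k\le n}\|\eta_k\|_*/\rho(k)\Big\|_4 .
$$

\underline{Step 1:} Reduction to a sum with random signs.

Let $U_k$ be new independent uniform variables on $\RR/2\mathbb Z$. Put $v^U_k=v_k$ if $U_k\in[0,1)$, and $v^U_k=\tilde v_k$ otherwise. Define
$$
V_k(U)=\ep\one+4\,\mathrm{dist}(U_k,\mathbb Z)\,(v_k^U-\ep\one).
$$
This is a continuous, piecewise linear function of $U_k$. Its derivative $\theta_k(U)$ equals $\pm4(v_k^U-\ep\one)$. Write $U+1$ for the shift of all coordinates by $1$. The pair $(v^U,v^{U+1})$ has the same law as $(v,\tilde v)$.

Let $\mathcal H$ be generated by $v$, $\tilde v$, and the events $\{U_k\in[0,1)\}$. Given $\mathcal H$, the variables $4\,\mathrm{dist}(U_k,\mathbb Z)$ are independent and uniform on $[0,2]$. Thus the $V_k(U)$ are conditionally independent with means $v_k^U$. By Lemma~\ref{bias},
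$$
\max_k\big\|\EE\big(F_k(V(U))\,|\,\mathcal H\big)-F_k(v^U)\big\|_*\lesssim\sqrt\ep ,
$$
and the same holds for $U+1$. We also apply Lemma~\ref{bias} to $v$ itself. Jensen's inequality, used twice, now gives
\begin{align*}
\mathcal N\big(F(v)-F(\bar v,\dots,\bar v)\big)&\le\mathcal N\big(F(v)-F(\tilde v)\big)+C\sqrt\ep\\
&\le\mathcal N\big(F(V(U+1))-F(V(U))\big)+C\sqrt\ep .
\end{align*}
Modulo $2$, we have $U+1=U+\zeta$. Differentiate along the path $U+s\zeta$, $0\le s\le1$. For each $s$, the point $U+s\zeta$ is uniformly distributed and independent of $\zeta$. It follows that
$$
\mathcal N\big(F(V(U+1))-F(V(U))\big)\le\mathcal N(\Xi),\qquad\Xi_k=\sum_{l\le k}\zeta_l\,\theta_l(U)\cdot\nabla_lF_k(V(U)).
$$

\underline{Step 2:} The maximum over $k$.

Fix $v$, $\tilde v$, and $U$. For a dyadic interval of integers $I\subset(0,n]$ with right endpoint $k(I)$, put
$$
\Xi_I=\sum_{l\in I}\zeta_l\,\theta_l(U)\cdot\nabla_lF_{k(I)}(V(U)).
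$$
If $2^a\le k<2^{a+1}$, the binary expansion of $k$ splits $(0,k]$ into dyadic intervals $I$ of distinct lengths $2^{a-s}$, $0\le s\le a$. Their right endpoints lie in $[2^a,k]$, and $\Xi_k=\sum_I\Xi_IP_{k(I),k}$. For given $a$ and $s$, at most $2^s$ intervals can occur. By Proposition~\ref{first} and \eqref{KK}, each of them satisfies $(\EE_\zeta\|\Xi_I\|_*^q)^{1/q}\lesssim\sqrt{q\ep}\,2^{-s/12}$, with a constant independent of $q$. For $q\ge24$, \eqref{propagate} therefore gives
$$
\Big(\EE_\zeta\max_{2^a\le k<2^{a+1},\,k\le n}\|\Xi_k\|_*^q\Big)^{1/q}\lesssim\sqrt{q\ep}\sum_{s\ge0}2^{s/q-s/12}\lesssim\sqrt{q\ep}.
$$
Apply \eqref{union} with $a_0=\log_2k_0$, and then \eqref{Lambda}. We obtain $\mathcal N(\Xi)\le C\sqrt\ep$.

For the second term of $G_k$, symmetrize to $\sum_{l\le k}\zeta_l(v_l-\tilde v_l)$. Given $v$ and $\tilde v$, the inequalities of Doob and Khintchine show that its maximum over $k<2^{a+1}$, $k\le n$, has $L^q$ norm $\lesssim\sqrt q\,\ep2^{a/2}$. Conclude again by \eqref{union} and \eqref{Lambda}.\qed

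\subsection{Averaging over One Ergodic Class}

\begin{prop}\label{oneclass}
Let $\al$ have generator $\tilde Q/\ep$ and start from a given state of $\bS_i$. Let $\bar\mu$ be the averaged flow for the constant class $i$. Then
$$
\sup_{t\le T}\EE\|\mu_\al(t)-\bar\mu(t)\|_{BL}^2\le C\ep,\qquad
\EE\sup_{t\le T}\|\mu_\al(t)-\bar\mu(t)\|_{BL}^2\le C\ep\lambda_\ep .
$$
The constant depends on $\mu_0$ only through a bound on its second moment.
\end{prop}

\para{Proof.} \underline{Step 1:} Cycles and a linear equation.

Put $\tau_0=0$. Let $\tau_k$ be the first time at which $\al$ is in its initial state and has spent, since $\tau_{k-1}$, at least $\ep$ units of time in every state of $\bS_i$. Let $\ell_k=\tau_k-\tau_{k-1}$, and let $v_{k,j}\ge\ep$ be the time spent in state $j$ during this cycle. The vectors $v_k$ are independent and identically distributed. The law of $v_k/\ep$ does not depend on $\ep$ and has an exponential moment.

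Since $\al(\tau_1)=\al(0)$, Dynkin's formula shows that $\bar v=\EE v_1$ is invariant for the $i$th block of $\tilde Q$. Thus $\bar v_j=\nu_j\bar\ell$, where $\bar\ell=\EE\ell_1$ is a constant multiple of $\ep$. Put
$$
n=\lfloor T/\ep\rfloor+1,\qquad n(t)=\max\{k:\tau_k\le t\}\le t/\ep,\qquad m(t)=\bar\mu\big(n(t)\bar\ell\big).
$$
Let $y$ solve \eqref{linear} with this $m$, with $\varsigma=\al$, and with initial law $\mu_0$. Let $\tilde\mu(t)$ be its law given $\al$, and put
$$
E(t)=\|\tilde\mu(t)-m(t)\|_{BL}+\|m(t)-\bar\mu(t)\|_{BL}.
$$
Lemma~\ref{stability}(i) and Gronwall's inequality give $\sup_t\|\mu_\al(t)-\tilde\mu(t)\|_{BL}^2\le C\int_0^TE(s)^2ds$. It therefore suffices to prove
\begin{equation}\label{goal}
\sup_{t\le T}\EE E(t)^2\le C\ep,\qquad\EE\sup_{t\le T}E(t)^2\le C\ep\lambda_\ep .
\end{equation}

\underline{Step 2:} Comparison with the scheme.

For $j\in\bS_i$, let $b_{k,j}$ and $\sigma_{k,j}$ be $b(\cdot,\mu,j)$ and $\sigma(\cdot,\mu,j)$ evaluated at $\mu=\bar\mu((k-1)\bar\ell)$. Define $X_k$ by \eqref{scheme} with
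$$
X_0=y(0),\qquad\ep\beta_k=\sum_j\bar v_jb_{k,j},\qquad z_{k,j}=\int_{\tau_{k-1}}^{\tau_k}1_{\{\al(s)=j\}}d\tilde w(s).
$$
Here each $z_{k,j}$ stands for $d$ scalar inputs, so that $D=d|\bS_i|$ and each entry of $v_k$ is repeated $d$ times. Condition \eqref{S} follows from Lemma~\ref{stability}(ii). Given $\al$, the law of $X_k$ is $F_k(v)$. We use the weights $\kappa_k=|v_k|/\ep$.

Write $\EE^\al$ for expectation given $\al$, and put
$$
M_k=\sum_{l\le k}\sum_j(v_{l,j}-\bar v_j)b_{l,j}(X_{l-1}),\qquad
\Gamma^2=\sum_{k\le n}\ell_k^2+\EE^\al\max_{k\le n}|M_k|^2 .
$$
The vector $v_l$ is independent of $X_0$ and the preceding cycles and inputs. Hence $M_k$ is a martingale and $\EE|X_l|^2\le C$. By Doob's inequality, $\EE\Gamma^2\le Cn\ep^2\le C\ep$. Moreover,
\begin{align*}
y(\tau_k)-X_k=M_k&+\int_0^{\tau_k}\big[b(y(s),m(s),\al(s))-b(X_{n(s)},m(s),\al(s))\big]ds\\
&+\int_0^{\tau_k}\big[\sigma(y(s),m(s),\al(s))-\sigma(X_{n(s)},m(s),\al(s))\big]d\tilde w(s).
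\end{align*}
For $s\le T$, we have $\EE^\al|y(s)-y(\tau_{n(s)})|^2\le C\ell_{n(s)+1}$. Gronwall's inequality then yields
\begin{equation}\label{euler}
\EE^\al|y(\tau_k)-X_k|^2\le C\Gamma^2,\qquad k\le n(T).
\end{equation}

Fix $t\le T$ with $k=n(t)\ge1$. We attach the incomplete cycle to the last complete one by setting
$$
\hat X=X_k+\sum_j\sigma_{k,j}(X_{k-1})\int_{\tau_k}^t1_{\{\al(s)=j\}}d\tilde w(s).
$$
On $[\tau_k,t]$, the diffusion coefficients of $y$ and $\hat X$ differ in conditional mean square by at most $C(\ell_k+\ell_{k+1}+\Gamma^2)$. Together with \eqref{euler}, this gives $\EE^\al|y(t)-\hat X|^2\le C\Gamma^2$.

Given $\al$, the law of $\hat X$ is $F_k(v_1,\dots,v_{k-1},v_k+\theta)$ for some $0\le\theta\le v_{k+1}$. Apply Proposition~\ref{first} with $A=\{k\}$ along the segment from $v_k$ to $v_k+\theta$, using the weights $\kappa_l+\kappa_{l+1}$, $l\le k$. These weights replace $\Lambda$ by at most $C\Lambda^2$. We conclude that
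$$
\|\tilde\mu(t)-F_k(v)\|_{BL}\le C\Gamma+C\Lambda^C\sqrt\ep .
$$

\underline{Step 3:} Conclusion.

The law $F_k(\bar v,\dots,\bar v)$ is that of the usual Euler scheme with step $\bar\ell$ for the averaged equation, with $\bar\mu$ inserted in its coefficients. These coefficients are Lipschitz in space and $1/2$-H\"older in time. The classical strong error bound gives
$$
\|F_k(\bar v,\dots,\bar v)-\bar\mu(k\bar\ell)\|_{BL}\le C\sqrt\ep .
$$
By Lemma~\ref{stability}(ii) and $\kappa_{k+1}^p\le(k+1)\Lambda$,
$$
\|\bar\mu(k\bar\ell)-\bar\mu(t)\|_{BL}\le C\,\frac{|\tau_k-k\bar\ell|+\ell_{k+1}}{\sqrt{k\ep}}\le CG_k+C\Lambda\sqrt\ep .
$$
If $n(t)=0$, then $E(t)\le C\sqrt{\ell_1}\le C\Lambda\sqrt\ep$. With the convention $G_0=0$, we have thus shown that
$$
E(t)\le C\Gamma+C\Lambda^C\sqrt\ep+CG_{n(t)},\qquad t\le T .
$$

Take $k_0=1$ in Proposition~\ref{discrete}. Then $\rho(k)^2\le C\lambda_\ep$ for $k\le n$, which proves the second bound in \eqref{goal}. For the first, fix $t$ and take $k_0=\max(1,t/\ep)$. If $k=n(t)\ge1$, then
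$$
1\le k_0/k\le\tau_{k+1}/(k\ep)\le C\Lambda ,
$$
so $\rho(k)\le C\Lambda$. H\"older's inequality, \eqref{Lambda}, and Proposition~\ref{discrete} give $\EE G_{n(t)}^2\le C\ep$.\qed

\subsection{Slow Transitions}

\para{Proof of Theorem \ref{main}(ii).} Choose $\lambda_0>\max_j|\hat q_{jj}|$. Let $s_1<s_2<\cdots$ be the points of a Poisson process of rate $\lambda_0$, let $s_0=0$, and let $\Pi$ be the number of points in $(0,T]$. We realize $\al^\ep$ as follows. It evolves with generator $\tilde Q/\ep$ between Poisson points, and at each point it makes one transition with matrix $\Id+\hat Q/\lambda_0$.

Write $\bar\mu^\ep=\bar\mu_{\bar\al^\ep}$. Its second moments on $[0,T]$ are bounded by a deterministic constant. On $[s_k,s_{k+1}]$, let $\mu^{(k)}$ be the flow \eqref{MV} driven by $\al^\ep$ and started from $\bar\mu^\ep(s_k)$. Put $E_k(t)=\|\mu^{(k)}(t)-\bar\mu^\ep(t)\|_{BL}$. By Lemma~\ref{stability}(i) and induction,
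$$
\|\mu_{\al^\ep}(t)-\bar\mu^\ep(t)\|_{BL}\le C^{\Pi}\sum_{k:\,s_k\le t}E_k(t\wedge s_{k+1}).
$$
Given all the Poisson points and the path of $\al^\ep$ on $[0,s_k]$, Proposition~\ref{oneclass} applies to $E_k$. Since $\EE(1+\Pi)C^\Pi<\infty$, we obtain
\begin{equation}\label{slow}
\sup_{t\le T}\EE\|\mu_{\al^\ep}(t)-\bar\mu^\ep(t)\|_{BL}\le C\sqrt\ep,\qquad
\EE\sup_{t\le T}\|\mu_{\al^\ep}(t)-\bar\mu^\ep(t)\|_{BL}\le C\sqrt{\ep\lambda_\ep}.
\end{equation}

It remains to construct $\bar\al$. Condition on the Poisson points and on the path up to $s_{k-1}$, and suppose that the current class is $i$. The law of $\al^\ep$ just before $s_k$ is within $C\ee^{-c(s_k-s_{k-1})/\ep}$ of $(\nu_j)_{j\in\bS_i}$ in total variation. Hence the law of the next class is within the same distance of the $i$th row of $\Id+\bar Q/\lambda_0$. A process that uses this last matrix at the Poisson points is a Markov chain with generator $\bar Q$. The total variation distance between its law and that of $\bar\al^\ep$ on $[0,T]$ is therefore at most
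$$
C\,\EE\sum_{k\ge1}1_{\{s_{k-1}\le T\}}\ee^{-c(s_k-s_{k-1})/\ep}=C\,\frac{(1+\lambda_0T)\lambda_0}{\lambda_0+c/\ep}\le C\ep .
$$
Choose $\bar\al$ by a maximal coupling. Then $\bar\mu_{\bar\al}=\bar\mu^\ep$ on $[0,T]$ outside an event of probability at most $C\ep$. Combining this with \eqref{slow} and \eqref{main1} proves \eqref{main2} and \eqref{main3}.\qed

\subsection{Optimality}

\para{Proof of Theorem \ref{sharp}.} Let $T=1$, $\hat Q=0$, and $\al^\ep(0)=1$. Let the chain switch between two states at rate $1/\ep$. Take $b=0$, $\sigma(\cdot,\cdot,1)=\Id$, $\sigma(\cdot,\cdot,2)=\sqrt3\,\Id$, and $x_i(0)=0$. Given the chain, the particles are independent centered Gaussian vectors with covariance $(2t+B(t))\Id$, where
$$
B(t)=\int_0^t\big(1_{\{\al^\ep(s)=2\}}-1_{\{\al^\ep(s)=1\}}\big)ds\in[-t,t].
$$
The averaged law $\bar\mu(t)$ is Gaussian with covariance $2t\,\Id$. Testing against $|x|\wedge1$ gives
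$$
\|\mu_{\al^\ep}(t)-\bar\mu(t)\|_{BL}\ge c\,|B(t)|/\sqrt t .
$$
Since $\EE(\mu^\ep_N(t)|\al^\ep)=\mu_{\al^\ep}(t)$, Jensen's inequality shows that the left sides of \eqref{main2} and \eqref{main3} can only decrease when $\mu^\ep_N$ is replaced by $\mu_{\al^\ep}$.

The central limit theorem for the chain gives $\EE|B(1)|\ge c\sqrt\ep$. Next, let $\tau_k$ be the $k$th return to state $1$. Then $B(\tau_k)=\ep\Sigma_k$, where $\Sigma_k$ is a random walk whose steps are differences of two independent standard exponential variables. By the strong law, there is $C_1$ such that $\tau_k\le C_1k\ep$ for all $k$, with probability at least $3/4$. The Darling--Erd\H os theorem \cite{DE} implies that
$$
\max_{k\le n}\frac{|\Sigma_k|}{\sqrt{4k\log\log n}}\longrightarrow1\quad\text{in probability}.
$$
Taking $n=\lfloor1/(C_1\ep)\rfloor$, we obtain $\EE\sup_{t\le1}|B(t)|/\sqrt t\ge c\sqrt{\ep\lambda_\ep}$. This proves the lower bounds in $\ep$.

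For the bound in $N$, condition on the chain and apply to each coordinate the distribution function of $N(0,2+B(1))$. This map is $1$-Lipschitz, and it turns the particles at time $1$ into an independent uniform sample from $[0,1]^d$. The expected bounded Lipschitz error of such a sample is at least $cr_N$. This follows from the central limit theorem if $d=1$, from the theorem of Ajtai, Koml\'os, and Tusn\'ady \cite{AKT} if $d=2$, and by testing against the distance to the sample if $d\ge3$. Thus
$$
cr_N\le\EE\|\mu^\ep_N(1)-\mu_{\al^\ep}(1)\|_{BL}\le2\,\EE\|\mu^\ep_N(1)-\bar\mu(1)\|_{BL},
$$
where the second inequality uses the triangle inequality and the observation based on Jensen's inequality above.\qed

\appendix
\section{Appendix}

\subsection{Normalization and an Energy Estimate}

It suffices to prove Propositions \ref{first} and \ref{second} for the terminal index $n$. Each component of $\langle\nabla_lF_n(V),f\rangle$ is the expectation of $f(X_n)$ times a polynomial in $z_l$. By mollification, we may therefore assume that the coefficients and the test functions are smooth with bounded gradients. We may also assume that $X_0=x$ is fixed, provided that we prove the bounds with an additional factor $K=1+|x|$. The general case follows by integration against $\mu_0$.

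Put $t=n\ep$ and $h=1/n$. Replace $X_k$, $z_k$, $V$, and $\theta$ by $(X_k-x)/\sqrt t$, $z_k/\sqrt t$, $V/t$, and $\theta/t$. Keeping the old names, we now have
$$
X_k=X_{k-1}+h\beta_k(X_{k-1})+\sigma_k(X_{k-1})z_k,\qquad X_0=0,\qquad h\le V_{k,j}\le h\kappa_k,\qquad|\theta_{k,j}|\le h\kappa_k .
$$
Here $\sigma_k$ is the matrix with columns $\sigma_{k,j}$. The new coefficients satisfy
$$
|\beta_k(0)|\le CK,\quad\mathrm{Lip}(\beta_k)\le C,\quad|\sigma_k|\le C,\quad\mathrm{Lip}(\sigma_k)\le C\sqrt t,\quad|\sigma_k-\sigma_l|\le C\sqrt{|k-l|h}.
$$
The norm $\|\cdot\|_*$ has been divided by $\sqrt t$. We must thus prove the two propositions with $K\sqrt h$ in place of $\sqrt\ep$.

Let $\cF_k=\sigma(z_1,\dots,z_k)$ and $\EE_k=\EE(\cdot|\cF_k)$. For an interval of integers $I=(a,b]$, put
$$
Z_I=\sum_{k\in I}z_k,\qquad V_I=\sum_{k\in I}V_k,\qquad W_I=h\sum_{k\in I}\kappa_k .
$$
By H\"older's inequality, $|I|h\le W_I\lesssim(|I|h)^{1-1/p}$. Define
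$$
B_k=h\nabla\beta_k(X_{k-1})+\sum_j\nabla\sigma_{k,j}(X_{k-1})z_{k,j},\qquad J_{a,b}=(\Id+B_b)\cdots(\Id+B_{a+1}),
$$
so that $\partial X_b/\partial z_l=J_{l,b}\sigma_l(X_{l-1})$. The Burkholder and discrete Gronwall inequalities give, for each fixed $q\ge2$ and $l\in I=(a,b]$,
\begin{gather}
\EE_a|J_{a,b}-\Id|^q\lesssim W_I^{q/2},\qquad|\EE_aJ_{a,b}-\Id|\lesssim W_I,\label{J}\\
\|X_b-X_a\|_q+\|J_{l,b}\sigma_l(X_{l-1})-\sigma_{a+1}(X_a)\|_q\lesssim K\sqrt{W_I},\label{X1}\\
\|X_b-X_a-\sigma_{a+1}(X_a)Z_I\|_q\lesssim KW_I.\label{X2}
\end{gather}
The Gronwall factor in these estimates is $\exp(C+Cth\sum_k\kappa_k)$, which is at most $C\Lambda^C$ because $th=\ep$. The factor $K$ enters only through $\|\beta_k(X_{k-1})\|_q\lesssim K$.

Fix $r\in(1,2)$ by $1-1/r=1/(24d)$. For a test function $f$, put $u_k(y)=\EE(f(X_n)|X_k=y)$ and
$$
H_k=u_k(X_k),\qquad Y_k=\nabla u_k(X_k),\qquad\cY=\|\nabla f(X_n)\|_r .
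$$
Then $H_k$ is a martingale and $Y_a=\EE_a(J_{a,b}'Y_b)$. By \eqref{J} and the conditional H\"older inequality, $\|Y_k\|_r\lesssim\cY$. For $I=(a,b]$, define
$$
e_I=\max_{a\le k\le b}\|Y_k-Y_a\|_r+\sqrt{W_I}\,\cY .
$$

\begin{lem}\label{energy}
We have $\sum_k\|H_k-H_{k-1}\|_r^2\le C\|f(X_n)\|_r^2$. For every partition of $(0,n]$ into intervals, $\sum_Ie_I^2\lesssim\cY^2$.
\end{lem}

\para{Proof.} The first assertion follows by iterating \eqref{RX}. For the second, put $y_I=\|Y_b-\EE_aY_b\|_r$. We have
$$
Y_a-\EE_aY_b=\EE_a\big[(J_{a,b}-\Id)'(Y_b-\EE_aY_b)\big]+(\EE_aJ_{a,b}-\Id)'\EE_aY_b .
$$
By \eqref{J}, $\|Y_a-\EE_aY_b\|_r\lesssim\sqrt{W_I}\,y_I+W_I\cY$. Hence \eqref{RX} gives
$$
(r-1)y_I^2\le\|Y_b\|_r^2-\|Y_a\|_r^2+C\Lambda^C\cY\big(\sqrt{W_I}\,y_I+W_I\cY\big).
$$
Absorb the term containing $y_I$ by Young's inequality, and sum over $I$. Since $\sum_IW_I\lesssim1$, we obtain $\sum_Iy_I^2\lesssim\cY^2$, and therefore $\sum_I\|Y_b-Y_a\|_r^2\lesssim\cY^2$. Apply this to the partition refined at the points where the maxima in the $e_I$ are attained.\qed

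\subsection{Conditioning on Block Sums}

For $0\le s\le s_*=\lfloor\log_2n\rfloor$, partition $(0,n]$ into consecutive intervals of length $2^s$, and merge any remainder into the last complete interval. These partitions are nested. Let $I_s=I_s(k)$ be the interval at level $s$ containing $k$. Then $2^s\le|I_s|<2^{s+1}$, $I_0=\{k\}$, and $I_{s_*}=(0,n]$. Define $q$ and $q'$ by $1/r+2/q=1$ and $1/q+1/q'=1$.

\begin{lem}\label{multi}
Let $\phi\in L^q$ be a function of $z_k$ with $\EE\phi=0$ and $\EE(\phi z_k)=0$. Put $\phi_s=\EE(\phi|Z_{I_s})$ and $\phi_{-1}=\phi$. Then
$$
|\EE(f(X_n)\phi)|\lesssim K\sum_{s=0}^{s_*}W_{I_s}e_{I_s}\|\phi_{s-1}\|_q .
$$
\end{lem}

\para{Proof.} For $I=(a,b]$, put $R_I=H_b-Y_a\cdot X_b$, and let $\Upsilon_s=\EE(R_{I_s}\phi_s)$. Given $\cF_{k-1}$, the variable $X_k$ is affine in $z_k$. Hence $\Upsilon_0=\EE(f(X_n)\phi)$. Fix $s\ge1$, and write $I=I_{s-1}=(a,b]$ and $\hat I=I_s=(\hat a,\hat b]$. Then
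\begin{equation}\label{telescope}
\Upsilon_{s-1}-\Upsilon_s=\EE\big[R_{\hat I}(\phi_{s-1}-\phi_s)\big]+\EE\big[(R_I-R_{\hat I})\phi_{s-1}\big].
\end{equation}

Let $\mathcal G=\cF_{\hat a}\vee\sigma(Z_{\hat I})$. By independence of the inputs, $\EE(\phi_{s-1}|\mathcal G)=\phi_s$. The first term of \eqref{telescope} is thus at most $2\|\phi_{s-1}\|_q\|R_{\hat I}-\EE(R_{\hat I}|\mathcal G)\|_{q'}$ in absolute value. Given $\mathcal G$, the variables $z_{l,j}/\sqrt{V_{l,j}}$, $l\in\hat I$, form a standard Gaussian vector on the affine subspace where $Z_{\hat I}$ is fixed. Moreover,
$$
\partial R_{\hat I}/\partial z_l=(Y_{\hat b}-Y_{\hat a})'J_{l,\hat b}\,\sigma_l(X_{l-1}).
$$
Subtracting from these derivatives a vector that does not depend on $l$ leaves the gradient along the subspace unchanged. The length of that gradient is therefore at most
$$
|Y_{\hat b}-Y_{\hat a}|\Big(\sum_{l\in\hat I}h\kappa_l\big|J_{l,\hat b}\,\sigma_l(X_{l-1})-\sigma_{\hat a+1}(X_{\hat a})\big|^2\Big)^{1/2}.
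$$
By \eqref{Poin}, \eqref{X1}, and H\"older's inequality, $\|R_{\hat I}-\EE(R_{\hat I}|\mathcal G)\|_{q'}\lesssim KW_{\hat I}e_{\hat I}$.

For the second term of \eqref{telescope}, write
$$
R_I-R_{\hat I}=(H_b-H_{\hat b})+(Y_{\hat a}-Y_a)\cdot X_b+Y_{\hat a}\cdot(X_{\hat b}-X_b).
$$
The variable $\phi_{s-1}$ is $\cF_b$-measurable, independent of $\cF_a$, and orthogonal to $1$ and $Z_I$. The first summand therefore contributes zero. In the second, we may replace $X_b$ by $X_b-X_a-\sigma_{a+1}(X_a)Z_I$. In the third, we may replace $X_{\hat b}-X_b$ by $h\sum_{b<l\le\hat b}(\beta_l(X_{l-1})-\beta_l(X_a))$. By \eqref{X1} and \eqref{X2}, the total is
$$
\lesssim K\big(W_{\hat I}e_{\hat I}+W_{\hat I}^{3/2}\cY\big)\|\phi_{s-1}\|_q\le2KW_{\hat I}e_{\hat I}\|\phi_{s-1}\|_q .
$$

At the top level $I=(0,n]$, inequality \eqref{Poin} gives $\|R_I-\EE R_I\|_{q'}\lesssim\cY$. Since $W_I\ge1$, we get $|\Upsilon_{s_*}|\lesssim W_Ie_I\|\phi_{s_*-1}\|_q$. Summing \eqref{telescope} over $s$ proves the lemma.\qed

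Let $\gamma_v$ be the centered Gaussian density with diagonal covariance $v$, and let $\partial_j$ denote differentiation in $v_j$. If $\phi=\partial_j\gamma_v(z_k)/\gamma_{V_k}(z_k)$, the convolution rule for Gaussian densities gives
\begin{equation}\label{cond}
\EE(\phi|Z_I)=\partial_j\gamma_{V_I-V_k+v}(Z_I)\big/\gamma_{V_I}(Z_I),\qquad k\in I .
\end{equation}
Put $g_k=g_k(f)=\langle\nabla_kF_n(V),f\rangle$. Its components are
\begin{equation}\label{g}
g_{k,j}=\EE\Big[f(X_n)\frac{\partial_j\gamma_{V_k}(z_k)}{\gamma_{V_k}(z_k)}\Big]=\frac{\EE\big[(H_k-H_{k-1})(z_{k,j}^2-V_{k,j})\big]}{2V_{k,j}^2}.
\end{equation}
For a sequence $g$, write $[g]_a=(h\sum_k|g_k|^a)^{1/a}$. Let $\bar\kappa_s(k)$ be the average of the weights over $I_s(k)$, and let $e_s(k)=e_{I_s(k)}$. Jensen's inequality and Lemma~\ref{energy} show that
\begin{equation}\label{norms}
\bar\kappa_s\lesssim(2^sh)^{-1/p},\qquad[\bar\kappa_s]_4\le[\kappa]_4\lesssim1,\qquad[e_s]_a\lesssim(2^sh)^{1/a}\cY\quad(a\ge2).
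\end{equation}
Apply Lemma~\ref{multi} to \eqref{g}. By \eqref{cond}, $\|\phi_{s-1}\|_q\le C/(2^sh)$. Thus $|g_k|\lesssim K\sum_s\bar\kappa_s(k)e_s(k)$, and
\begin{equation}\label{L4}
[g]_4\lesssim K\cY\sum_{s\le s_*}(2^sh)^{1/4-1/p}\lesssim K\cY .
\end{equation}

\subsection{Proof of Proposition \ref{second}}

Let $\mathrm{Lip}(f)\le1$, so that $\cY\le1$. The $j$th component of $\langle\nabla_kF_n(V)-\nabla_kF_n(V^{[k]}),f\rangle$ equals $\EE(f(X_n)\phi)$, where
$$
\phi=(\partial_j\gamma_{V_k}-\partial_j\gamma_{h\one})(z_k)\big/\gamma_{V_k}(z_k).
$$
This function is even and has mean zero. By \eqref{cond}, for $I\ni k$,
$$
\EE(\phi|Z_I)=\int_0^1\sum_i(V_{k,i}-h)\,\frac{\partial_i\partial_j\gamma_{v(u)}(Z_I)}{\gamma_{V_I}(Z_I)}\,du,\qquad v(u)=V_I-u(V_k-h\one).
$$
In each coordinate, $|I|h\le v(u)\le V_I\le\kappa_kv(u)$. It follows that $\gamma_{v(u)}\le\kappa_k^{D/2}\gamma_{V_I}$ and
$$
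|\partial_i\partial_j\gamma_{v(u)}(z)|\le C(|I|h)^{-2}\kappa_k^{D/2+2}\Big(1+\sum_{l=1}^D z_l^2/V_{I,l}\Big)^2\gamma_{V_I}(z).
$$
Hence $\|\phi_{s-1}\|_q\le C\kappa_k^{D/2+3}h/(2^sh)^2$, and Lemma~\ref{multi} yields
$$
|\EE(f(X_n)\phi)|\lesssim K\kappa_k^{D/2+3}\sum_s2^{-s}\bar\kappa_s(k)e_s(k).
$$
Multiply by $|\theta_{k,j}|\le h\kappa_k$ and sum over $k$ and $j$. By H\"older's inequality, \eqref{norms}, and $p=4(D/2+4)$, the sum is
$$
\lesssim K\sum_s2^{-s}[\kappa^{D/2+4}]_4[\bar\kappa_s]_4[e_s]_2\lesssim K\sum_s2^{-s}(2^sh)^{1/2}\lesssim K\sqrt h .
$$
The bound is uniform in $f$.\qed

\subsection{Proof of Proposition \ref{first}}

We first separate the drift part of $g$. Put
$$
c_{k,j}=-\frac{z_{k,j}B_k\sigma_{k,j}(X_{k-1})}{2V_{k,j}},\qquad g^0_{k,j}=\EE(Y_k\cdot c_{k,j}),\qquad g^1=g-g^0 .
$$
The vectors $c_{k,j}$ do not depend on $f$. Their norm in any fixed $L^a$ is at most $C\sqrt{\kappa_k}$. By \eqref{L4},
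\begin{equation}\label{g14}
[g^1]_4\lesssim K\cY .
\end{equation}

\begin{lem}\label{lookback}
For $h\le\delta\le1$, we have $[g^1]_2\lesssim\delta^{-1/2}\|f(X_n)\|_r+K\delta^{1/4}\cY$.
\end{lem}

\para{Proof.} Put $k_1=\lfloor\delta/h\rfloor$. By \eqref{g14} and H\"older's inequality, the indices $k\le k_1$ contribute $\lesssim K\delta^{1/4}\cY$. Fix $k>k_1$ and $j$. Write $z=z_{k,j}$, $\sigma=\sigma_{k,j}(X_{k-1})$, and $I=(k-1-k_1,k-1]$. Gaussian integration by parts in $z$ gives $2V_{k,j}g_{k,j}=\EE(zY_k\cdot\sigma)$. Therefore
$$
2V_{k,j}g^1_{k,j}=\EE\big[zY_k\cdot(\Id+B_k)\sigma\big].
$$
Integration by parts in the earlier inputs $z_{l,j}$, $l\in I$, gives
$$
\frac{\EE(H_kzZ_{I,j})}{V_{I,j}}=\EE\big[zY_k\cdot(\Id+B_k)\hat\sigma\big],\qquad
\hat\sigma=\sum_{l\in I}\frac{V_{l,j}}{V_{I,j}}J_{l,k-1}\sigma_{l,j}(X_{l-1}).
$$
The vector $\sigma-\hat\sigma$ is $\cF_{k-1}$-measurable. By \eqref{X1} and the regularity of $\sigma_k$, its norm in any fixed $L^a$ is $\lesssim K\sqrt{W_I}\lesssim K\delta^{1/4}$. Subtract the two identities and use $\EE_{k-1}z=0$ to obtain
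$$
2V_{k,j}g^1_{k,j}=\frac{\EE\big[(H_k-H_{k-1})zZ_{I,j}\big]}{V_{I,j}}+\EE\big[z(Y_k-Y_{k-1})\cdot(\sigma-\hat\sigma)\big]+\EE\big[zY_k\cdot B_k(\sigma-\hat\sigma)\big].
$$
Since $V_{k,j}\ge h$ and $V_{I,j}\ge\delta/2$, H\"older's inequality yields
$$
|g^1_{k,j}|\lesssim h^{-1/2}\big(\delta^{-1/2}\|H_k-H_{k-1}\|_r+K\delta^{1/4}e_{\{k\}}\big).
$$
Square, sum over $k$, and apply Lemma~\ref{energy}.\qed

We now prove the proposition. Put $\omega=|A|/n$ and
$$
\Theta(f)=\sum_{k\in A}\zeta_k\,\theta_k\cdot g_k(f).
$$
Define $\Theta^0$ and $\Theta^1$ in the same way from $g^0$ and $g^1$. All three functionals vanish on constants. Let $x_*=\EE X_n$. By \eqref{Poin} and \eqref{J}, each fixed moment of $|X_n-x_*|$ is $\lesssim1$. Suprema below are over $f$ with $\mathrm{Lip}(f)\le1$ and $f(x_*)=0$. Let $\chi$ be a smooth probability density supported in the unit ball, and let $f_\delta=f*\delta^{-d}\chi(\cdot/\delta)$. We estimate the three terms of
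$$
\Theta(f)=\Theta(f-f_h)+\Theta^0(f_h)+\Theta^1(f_h).
$$

\underline{Step 1:} The finest scales.

We have $|f-f_h|\le h$. By \eqref{g} and Lemma~\ref{energy}, $[g(f-f_h)]_2\le Ch^{-1/2}h$. Hence, for all choices of the signs,
$$
\sup_f|\Theta(f-f_h)|\le C[\kappa1_A]_2\sqrt h\lesssim\omega^{1/4}\sqrt h .
$$

\underline{Step 2:} The drift part.

Since $c_{k,j}$ is $\cF_k$-measurable,
$$
\Theta^0(f_h)=\EE\Big[\nabla f_h(X_n)\cdot\sum_{k\in A}\zeta_kJ_{k,n}\sum_j\theta_{k,j}c_{k,j}\Big],
$$
where the expectation is over the Gaussian inputs. Use $|\nabla f_h|\le1$, and then the orthogonality of the signs. This gives
$$
\EE_\zeta\sup_f|\Theta^0(f_h)|\lesssim\Big(h^2\sum_{k\in A}\kappa_k^3\Big)^{1/2}\lesssim\omega^{1/4}\sqrt h .
$$

\underline{Step 3:} The remaining part.

Let $h\le\delta\le1$ and $\pi_\delta(y)=\PP(|X_n-y|\le\delta)$. Let $\psi$ be smooth and supported in the ball of radius $\delta$ about $y$, with $|\psi|\le C\delta$ and $|\nabla\psi|\le C$. Lemma~\ref{lookback} and \eqref{g14} give
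$$
[g^1(\psi)]_3\le[g^1(\psi)]_2^{1/3}[g^1(\psi)]_4^{2/3}\lesssim K\delta^{1/12}\pi_\delta(y)^{1/r}.
$$
By orthogonality and H\"older's inequality,
\begin{equation}\label{atom}
\EE_\zeta|\Theta^1(\psi)|\le C\sqrt h\,\omega^{1/12}[\kappa]_{12}[g^1(\psi)]_3\lesssim K\sqrt h\,\omega^{1/12}\delta^{1/12}\pi_\delta(y)^{1/r}.
\end{equation}
For each fixed $M$, we have $\int(1+|y-x_*|)^M\pi_\delta(y)dy\lesssim\delta^d$. Taking $M$ large and using H\"older's inequality, we obtain
\begin{equation}\label{cells}
\int(1+|y-x_*|)\,\pi_\delta(y)^{1/r}dy\lesssim\delta^{d/r}.
\end{equation}

Put $\psi_{\delta,y}(x)=(x-y)\chi((x-y)/\delta)$. Differentiating $f_\delta$ in $\delta$ gives the representation
$$
f_h=\int f(y)\chi(\cdot-y)\,dy+\int_h^1\!\!\int\nabla f(y)\cdot\psi_{\delta,y}\,dy\,\frac{d\delta}{\delta^{d+1}}.
$$
Here $f$ enters only through the coefficients, which satisfy $|f(y)|\le|y-x_*|$ and $|\nabla f(y)|\le1$. Apply \eqref{atom} to $\chi(\cdot-y)$ and to the components of $\psi_{\delta,y}$, and then use \eqref{cells}. We obtain
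$$
\EE_\zeta\sup_f|\Theta^1(f_h)|\lesssim K\sqrt h\,\omega^{1/12}\Big(1+\int_h^1\delta^{1/12-d(1-1/r)}\frac{d\delta}\delta\Big).
$$
The integral is bounded uniformly in $h$, because $d(1-1/r)=1/24$. Adding the three estimates completes the proof.\qed

\end{document}
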